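\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\begin{document}
\title[Communication Complexity of Primes]{The Communication Complexity of the Set of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The binary digits of an $n$-bit integer are divided evenly, but otherwise arbitrarily, among $k$ players, each of whom sees all digits except their own. We show that for every fixed $k\geq2$ the players need $\asymp n$ bits of communication to decide whether the integer is prime, even if they may use nondeterminism, or randomness and entanglement.
\end{abstract}
\maketitle

\section{Introduction and Results}
We identify an integer $0\leq x<2^n$ with its string of $n$ binary digits. Let $k\geq 2$, and let $S_1,\ldots,S_k$ be disjoint non-empty sets of digit positions. In the number-on-the-forehead model of Chandra, Furst and Lipton \cite{CFL}, player $i$ sees all digits of $x$ outside $S_i$. The players write bits on a blackboard, whose content determines who writes next and, at the end, whether $x$ is accepted. The cost of a protocol is the maximal number of bits written. If $k=2$ and the two sets cover all positions, this is the usual two-party model.

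A cylinder intersection is a set $Z_1\cap\dots\cap Z_k$, where membership in $Z_i$ does not depend on the digits in $S_i$. A nondeterministic protocol of cost $r$ for a set is a representation of that set as a union of at most $2^r$ cylinder intersections. Every deterministic protocol yields one. In a randomized protocol the players share random bits and may err with probability $1/3$ on each input. In a quantum protocol they also share an arbitrary finite-dimensional entangled state, independent of $x$, and the bits they write are outcomes of local measurements. By teleportation this covers the exchange of qubits, at a price of two bits per qubit.

Bernasconi, Damm and Shparlinski asked for lower bounds on the complexity of primality as a function of the digits, see \cite{ASS}. Allender, Saks and Shparlinski \cite{ASS} obtained such bounds for circuits of bounded depth. They use a reduction from the majority function, which needs very little communication. Bounds for automata, such as those of Hartmanis and Shank \cite{HS} and Schlage-Puchta \cite{SP}, concern one-way communication across a single cut. If two players are to decide whether the sum of their numbers is prime, a linear nondeterministic bound follows from large sieve estimates for sumsets, compare \cite{PSS}. Shparlinski \cite{Sh} treated the two-party problem for the parity of the digit sum and of the number of prime factors of a sum. We know of no earlier linear bound for primality with three or more players, or for quantum protocols. Here we determine the order of magnitude in all four models, for every fixed number of players and every balanced division of the digits.

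\begin{Theo}\label{main}
There are absolute constants $c,C>0$ with the following property. Put $m=\min_i|S_i|$, and suppose that $m\geq C4^k\log n$. Then every deterministic or nondeterministic protocol for the primes below $2^n$ has cost at least $cm/4^k$, and every randomized or quantum protocol has cost at least
\[\frac{cm}{4^k\left(k+\log(n/m)\right)}.\]
\end{Theo}

Announcing the digits in the smallest $S_i$ gives a protocol of cost $m+1$. So for fixed $k$ the first bound is sharp up to a constant, and so is the second if $m\gg n$. For balanced divisions both bounds remain a power of $n$ with up to $(\frac12-\epsilon)\log_2n$ players. This is the range that Babai, Nisan and Szegedy \cite{BNS} obtained for the generalized inner product. The bounds with $m=\lfloor n/k\rfloor$ also apply if each player carries an $n$-bit number and the sum is to be tested, since we may restrict to numbers with disjoint sets of digits. We make no claim about nondeterministic protocols for the composite numbers.

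The usual way to prove such a bound is to estimate the correlations of the given function at $2^k$ points. We do not attempt this for the primes. Instead we consider the multiples of a random prime of exponential size, for which these correlations can be computed, and show that a cheap protocol cannot distinguish them from random integers. A protocol for primality rejects nearly all of these multiples, so it cannot accept a proportion $1/n$ of all integers. For protocols that may err, this argument would lose a factor $\log n$. We avoid the loss by weighting both distributions with Selberg's sieve, whose weights need little communication.

\section{Some estimates from number theory}

We need the weights of Selberg's sieve in the following form (see \cite[Chapter 3]{HR}).

\begin{Lem}\label{Selberg}
For $D\geq2$ there are real numbers $\lambda_d$, $1\leq d\leq D$, with $\lambda_1=1$, $|\lambda_d|\leq1$ and
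\[\sum_{d,d'\leq D}\frac{\lambda_d\lambda_{d'}}{[d,d']}\leq\frac1{\log D}.\]
\end{Lem}

In this section and the next we assume the hypothesis of Theorem~\ref{main} with $C$ sufficiently large. We write $e(\theta)=e^{2\pi i\theta}$ and put
\[N=2^n,\quad K=2^k,\quad t=\frac m{4^k},\quad b=\left\lfloor\frac m{60K}\right\rfloor,\quad P=2^b,\quad L=3n.\]
Then $t\geq C\log n$, $K^2\leq n$ and $km\leq n$, and the numbers $n$, $t$, $b$ are large. Let $\PP$ be the set of primes in $(P,2P]$, and let $M=|\PP|$. The prime number theorem gives
\begin{equation}\label{M}
2P/M\leq 3b\leq L.
\end{equation}
For an integer $x$ we define
\[g_p(x)=p\,1_{p\mid x}-1,\qquad g(x)=\frac1M\sum_{p\in\PP}g_p(x),\qquad w(x)=1+g(x)=\frac1M\sum_{\substack{p\in\PP\\ p\mid x}}p.\]
We always have $|g(x)|,w(x)\leq2P$. An integer $0<x<N$ has at most $n/b$ divisors in $\PP$, so by (\ref{M})
\begin{equation}\label{size}
|g(x)|,\ w(x)\leq L\qquad(0<x<N).
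\end{equation}

Let $\Theta$ be the set of fractions in $[0,1)$ with odd denominator at most $(2P)^K$, including $0$. The next proof uses the invariance of $\Theta$ under doubling, an idea that goes back to Konyagin's work \cite{Ko} on integers with missing digits.

\begin{Lem}\label{digits}
We have
\[\sum_{\theta\in\Theta}\prod_{j=0}^{n-1}\frac{1+|\cos(\pi2^j\theta)|}2\leq2P^{1/2}.\]
\end{Lem}
\begin{proof}
Put $\ell=4bK$, $R=15k$ and $\rho=(1+2^{-1/2})/2$. Then $R\ell\leq km\leq n$. Since $\rho^5<1/2$, we have $\rho^R\leq K^{-3}$.

Let $0.\theta_1\theta_2\ldots$ be the binary expansion of $\theta$ modulo $1$, and let $v(\theta)$ count the indices $0\leq j<\ell$ with $\theta_{j+1}\neq\theta_{j+2}$. Whenever these two digits differ, the fractional part of $2^j\theta$ lies in $[\frac14,\frac34]$, and the $j$-th factor of the product is at most $\rho$. By the inequality between the geometric and the arithmetic mean, the product is therefore at most
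\[\prod_{r=0}^{R-1}\rho^{v(2^{r\ell}\theta)}\leq\frac1R\sum_{r=0}^{R-1}\rho^{Rv(2^{r\ell}\theta)}.\]
Doubling modulo $1$ permutes $\Theta$, so the sum in question is at most $\sum_{\theta\in\Theta}K^{-3v(\theta)}$. Two elements of $\Theta$ differ by at least $(2P)^{-2K}\geq2^{-\ell}$, and hence cannot agree in their first $\ell+1$ digits. Summing over all strings of $\ell+1$ digits and using $K\geq4$, we obtain the bound
\[2(1+K^{-3})^\ell\leq2\exp(4b/K^2)\leq2\exp(b/4)\leq2P^{1/2}.\qedhere\]
\end{proof}

\begin{Lem}\label{Fourier}
Let $h_1,\ldots,h_K$ be integers with $0<|h_i-h_j|<N$ for $i\neq j$. Then there are coefficients $a(\theta)$ with $|a(\theta)|\leq L^{3K}/M$, such that for all integers $x$
\[\prod_{i=1}^Kg(x+h_i)=\sum_{\theta\in\Theta}a(\theta)e(\theta x).\]
\end{Lem}
\begin{proof}
The left side equals
\[M^{-K}\sum_{p_1,\ldots,p_K\in\PP}\prod_{i=1}^Kg_{p_i}(x+h_i).\]
Every summand has an odd period at most $(2P)^K$, so only frequencies in $\Theta$ occur. Fix such a frequency $\theta$. Its denominator $q$ has at most $K$ prime factors.

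We sort the tuples $(p_1,\ldots,p_K)$ according to the partition of $\{1,\ldots,K\}$ into the blocks on which $p_i$ takes the same value. For a block $I$ and a prime $p$ put
\[\gamma_{I,p}(u)=\frac1p\sum_{z\bmod p}e(-uz/p)\prod_{i\in I}g_p(z+h_i).\]
A tuple contributes to $a(\theta)$ only if $\theta\equiv\sum u_p/p\pmod 1$, where $p$ runs over the distinct primes of the tuple. The residues $u_p$ are then unique, with $u_p=0$ for $p\nmid q$, and the contribution is the product of the numbers $M^{-|I|}\gamma_{I,p}(u_p)$ over the blocks. We claim that for a block of size $s$ the absolute values of this factor, summed over $p\in\PP$, are at most $L^{2s}/M$.

Let $s=1$. Since $g_p$ has mean $0$, the factor vanishes unless $p\mid q$. The mean of $|g_p|$ is at most $2$, so the sum is at most $2K/M\leq L^2/M$.

Let $s\geq2$. If the $h_i$ are distinct modulo $p$, then the product over $i\in I$ has absolute value $p-1$ on $s$ residue classes and $1$ on the others. Hence $|\gamma_{I,p}|\leq s+1$. Every other prime divides one of the differences $h_i-h_j$, so there are at most $K^2n\leq n^2$ of them. For these we bound $s-1$ of the factors by $2P$, and get $|\gamma_{I,p}|\leq2(2P)^{s-1}$. By (\ref{M}) the sum is at most
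\[\frac{(s+1)M+2n^2(2P)^{s-1}}{M^s}\leq\frac{s+1+2n^2L^{s-1}}M\leq\frac{L^{2s}}M,\]
which proves the claim.

After taking absolute values we may drop the condition that different blocks have different primes. Each partition thus contributes at most $L^{2K}/M$, and there are at most $K^K\leq L^K$ partitions.
\end{proof}

Let $(y^0,y^1)$ be uniformly distributed among the pairs of $n$-digit strings that agree outside $S_1\cup\dots\cup S_k$. For $\omega\in\{0,1\}^k$ let $x^\omega$ be the integer that has the digits of $y^{\omega_i}$ on $S_i$ for each $i$, and the common digits elsewhere. Each $x^\omega$ is uniformly distributed in $[0,N)$. We put
\[B=\E\prod_{\omega\in\{0,1\}^k}g(x^\omega).\]

\begin{Lem}\label{box}
We have $|B|^{1/K}\leq\delta$, where $\delta=2^{-t/130}$.
\end{Lem}
\begin{proof}
Let $\eta\in\{-1,0,1\}^n$ be the digitwise difference $y^1-y^0$. We call $\eta$ degenerate if it vanishes on one of the sets $S_i$. This happens with probability at most $k2^{-m}$. The probability that some $x^\omega$ equals $0$ is at most $K/N$. Since $(2P)^K\leq2^m$ and $n\geq2m$, it follows from (\ref{size}) that the degenerate $\eta$ contribute at most
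\[k2^{-m}L^K+K(2P)^K/N\leq L^{2K}/P\]
to $|B|$.

Now condition on a non-degenerate $\eta$, and write $x=x^{(0,\ldots,0)}$. The $K$ differences $x^\omega-x$ are determined by $\eta$. They satisfy the assumption of Lemma~\ref{Fourier}, because the $x^\omega$ are distinct elements of $[0,N)$. The digits of $x$ at positions with $\eta_j\neq0$ are determined, while its other digits are independent and uniform. Hence
\[\Big|\E\Big(\prod_\omega g(x^\omega)\,\Big|\,\eta\Big)\Big|\leq\frac{L^{3K}}M\sum_{\theta\in\Theta}\ \prod_{j:\,\eta_j=0}|\cos(\pi2^j\theta)|.\]
We average the right side over all $\eta$, degenerate or not. The events $\eta_j=0$ are independent, and each has probability $\frac12$ or $1$. So the mean of the last product is at most the product in Lemma~\ref{digits}, whatever the sets $S_i$ are. With (\ref{M}) this gives
\[|B|\leq\frac{2L^{3K}P^{1/2}}M+\frac{L^{2K}}P\leq L^{4K}P^{-1/2}.\]
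Therefore $|B|^{1/K}\leq L^42^{-b/(2K)}\leq2L^42^{-t/120}$, which is at most $\delta$ since $t\geq C\log n$.
\end{proof}

\section{Conclusion of the proof}

By a cylinder function we mean a function on $[0,N)$ of the form
\[u(x)=\big\langle\psi,\ (U_1(x)\otimes\dots\otimes U_k(x))\psi\big\rangle.\]
Here $\psi$ is a unit vector in a tensor product $H_1\otimes\dots\otimes H_k$ of finite-dimensional Hilbert spaces, and $U_i(x)$ is an operator on $H_i$ of norm at most $1$ that does not depend on the digits in $S_i$. Taking all $H_i$ one-dimensional, we see that the indicator of a cylinder intersection is a cylinder function. In particular this applies to the indicator of a point.

For a function $F$ on $[0,N)$ let $W(F)$ be the infimum of $\sum_j|c_j|$ over all finite representations $F=\sum_jc_ju_j$ by cylinder functions. This is a norm, and $|F(x)|\leq W(F)$ for all $x$. Every digit is seen by some player, so a function of one digit that is bounded by $1$ can be absorbed into one of the $U_i$. Now $e(\theta x)$ is a product of such functions, and $1_{d\mid x}$ is an average of functions $e(\theta x)$. We conclude that
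\begin{equation}\label{twist}
W(F\cdot1_{d\mid x})\leq W(F)\qquad(d\geq1).
\end{equation}

From now on $\E F$ denotes the mean of $F$ on $[0,N)$. The following is the Cauchy--Schwarz argument of \cite{BNS}, applied to operators. That arguments of this kind tolerate entanglement was shown by Bannink, Bri\"et, Buhrman, Labib and Lee \cite{BBBLL}.

\begin{Lem}\label{CS}
For every $F$ we have $|\E(Fg)|\leq\delta W(F)$.
\end{Lem}
\begin{proof}
For a real function $f$ on a product $X_1\times\dots\times X_k$ of finite sets put
\[B_k(f)=\E\prod_{\omega\in\{0,1\}^k}f(x_1^{\omega_1},\ldots,x_k^{\omega_k}),\]
where all $x_i^0,x_i^1\in X_i$ are independent and uniform. This is a mean of squares, so it is non-negative. We show by induction on $k\geq1$ that
\begin{equation}\label{op}
\|\E_xf(x)U_1(x)\otimes\dots\otimes U_k(x)\|\leq B_k(f)^{1/2^k}
\end{equation}
whenever $\|U_i(x)\|\leq1$ and $U_i(x)$ is independent of $x_i$.

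For $k=1$ the operator is constant and $B_1(f)=(\E f)^2$. For $k>1$ write $x=(z,a)$ with $a\in X_k$, and put
\[V(z)=\E_af(z,a)\bigotimes_{i<k}U_i(z,a).\]
The operator $U_k$ depends only on $z$. For every unit vector $\psi$ we get
\begin{align*}
\|\E_z(V(z)\otimes U_k(z))\psi\|^2&\leq\E_z\|(V(z)\otimes\mathrm{Id})\psi\|^2\leq\|\E_zV(z)^*V(z)\|\\
&\leq\E_{a,a'}\Big\|\E_zf(z,a)f(z,a')\bigotimes_{i<k}U_i(z,a)^*U_i(z,a')\Big\|\\
&\leq\E_{a,a'}B_{k-1}\big(f(\cdot,a)f(\cdot,a')\big)^{1/2^{k-1}}\leq B_k(f)^{1/2^{k-1}},
\end{align*}
by the inductive hypothesis and Jensen's inequality. This proves (\ref{op}).

We fix the digits outside $S_1\cup\dots\cup S_k$, apply (\ref{op}) to $g$ with $X_i=\{0,1\}^{S_i}$, and average over the fixed digits by Jensen's inequality. This gives $|\E(ug)|\leq B^{1/K}$ for every cylinder function $u$, and Lemma~\ref{box} completes the proof.
\end{proof}

\begin{Lem}\label{weight}
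Put $\varepsilon=t/(10^4n)$. Let $F$ be a non-negative function on $[0,N)$ with $F(x)\geq\frac12$ if $x$ is prime and $F(x)\leq\varepsilon$ otherwise. Then $W(F)\geq2^{t/300}$.
\end{Lem}
\begin{proof}
We apply Lemma~\ref{Selberg} with $D=\delta^{-1/4}=2^{t/520}$, and set
\[\nu(x)=\Big(\sum_{d\leq D,\ d\mid x}\lambda_d\Big)^2=\sum_{d,d'\leq D}\lambda_d\lambda_{d'}1_{[d,d']\mid x}.\]
By (\ref{twist}) we have $W(\nu)\leq D^2$ and $W(F\nu)\leq D^2W(F)$. There are at least $N/n$ primes in $(D,N)$, and $\nu=1$ at each of them. So Lemma~\ref{CS} yields
\begin{equation}\label{lower}
\frac1{2n}\leq\E(F\nu)\leq\E(F\nu w)+\delta D^2W(F).
\end{equation}
The function $w$ vanishes at all primes outside $\PP$, and $\sum_{p\in\PP}w(p)\leq2P\leq\delta N$. Hence
\begin{equation}\label{upper}
\E(F\nu w)\leq\varepsilon\,\E(\nu w)+\delta D^2W(F).
\end{equation}
The number of multiples of $d$ in $[0,N)$ differs from $N/d$ by at most $1$. Using Lemmas~\ref{Selberg} and~\ref{CS} together with $\delta D^2=D^{-2}$, we find
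\[\E(\nu w)\leq\E\nu+\delta D^2\leq\frac1{\log D}+\frac{D^2}N+\delta D^2\leq\frac2{\log D}\leq\frac{1600}t.\]
Thus $\varepsilon\,\E(\nu w)\leq1/(4n)$. Inserting (\ref{upper}) into (\ref{lower}) gives
\[W(F)\geq\frac{D^2}{8n}=\frac{2^{t/260}}{8n}\geq2^{t/300}.\qedhere\]
\end{proof}

Suppose that the primes below $N$ form a union of at most $2^r$ cylinder intersections. The sum $F$ of their indicators satisfies the assumptions of Lemma~\ref{weight}, and $W(F)\leq2^r$. So $r\geq t/300$, which is the first bound of Theorem~\ref{main}.

Next consider a quantum protocol of cost $r$; this includes randomized protocols. Repeating it independently and taking the majority, we obtain a protocol with error at most $\varepsilon$ and cost
\[r'\ll r\log(1/\varepsilon)\ll r\left(k+\log(n/m)\right).\]
Let $F(x)$ be the probability that the new protocol accepts $x$. We claim that $W(F)\leq2^{r'}$. As $W$ is convex, we may fix the shared random bits. After enlarging the spaces of the players, we may assume that the shared state is a unit vector $\psi$, and that each outcome of a measurement is described by a single operator.

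Fix a final content $\tau$ of the blackboard, and let $A_i(x)$ be the product of the operators that player $i$ applies on the way to $\tau$. It has norm at most $1$ and does not depend on the digits in $S_i$. The probability of reaching $\tau$ is
\[\big\langle\psi,\ (A_1(x)^*A_1(x)\otimes\dots\otimes A_k(x)^*A_k(x))\psi\big\rangle,\]
which is a cylinder function. There are at most $2^{r'}$ accepting $\tau$, so the claim holds. Lemma~\ref{weight} now gives $r'\geq t/300$, and Theorem~\ref{main} is proved.

\section{Further results}

Lemma~\ref{weight} also determines the order of the approximate degree of primality.

\begin{Theo}
Let $n$ be sufficiently large, and let $f$ be a real polynomial in the $n$ digits of $x$ that differs from the indicator of the primes by at most $1/3$ for all $0\leq x<2^n$. Then $\deg f\gg n$. In particular, the bounded-error quantum query complexity of primality is $\asymp n$.
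\end{Theo}
\begin{proof}
Take $k=2$ and $m=\lfloor n/2\rfloor$, so that $t\geq n/48$ and $\varepsilon>2^{-20}$. The function $F=(3f/2)^{20}$ satisfies the assumptions of Lemma~\ref{weight} and is bounded by $2^{20}$. The Walsh characters are cylinder functions, so the Cauchy--Schwarz inequality and Parseval's identity give
\[2^{t/300}\leq W(F)\leq2^{20}\Big(\sum_{j\leq20\deg f}\binom nj\Big)^{1/2}.\]
This forces $\deg f\gg n$. The last assertion follows because the acceptance probability of a quantum algorithm with $r$ queries is a polynomial of degree at most $2r$, see \cite{BBCMW}.
\end{proof}

With more than two players we can treat machines with several input heads, by the simulation of \cite{BNS}.

\begin{Theo}
Suppose that a nondeterministic or bounded-error probabilistic Turing machine with a fixed number of two-way read-only input heads decides primality of $n$-digit strings in worst-case time $T\geq n$ and space $S\geq\log n$. Then $TS\gg n^2$, where the constant depends on the machine.
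\end{Theo}
\begin{proof}
Let $k-1$ be the number of input heads and $m=\lfloor n/(3k)\rfloor$. Choose $k$ disjoint intervals of $3m$ positions, and let $S_i$ be the middle third of the $i$-th interval. In every configuration some interval contains no head. The corresponding player can simulate the next $m$ steps and write down the new configuration with $\mathcal{O}(S)$ bits. In the nondeterministic case the sequence of these configurations is guessed, and the same player checks that the next one can be reached. We obtain a protocol of cost $\mathcal{O}(TS/n)$, and by Theorem~\ref{main} this cost is $\gg n$.
\end{proof}

Finally we let $k$ grow. A gate is symmetric if its value depends only on the number of its true inputs. Examples are majority gates and counting gates to any modulus. The passage from protocols to circuits in the next proof is taken from \cite{HG,RW,HM}.

\begin{Theo}
For every $\Delta$ there is a $\kappa>0$ such that the following holds for large $n$. A circuit of depth $\Delta$ that decides primality of $n$-digit strings, and consists of NOT gates, AND and OR gates of unbounded fan-in, and at most $\kappa\log^2n$ symmetric gates, has at least $n^{\kappa\log n}$ wires.
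\end{Theo}
\begin{proof}
We first note that, under the hypothesis of Theorem~\ref{main}, a deterministic protocol that errs on at most $N/n^3$ inputs still has cost $\gg t$. Indeed, let $F$ be its output. Then $\E F\geq1/n$. Treating $0$ and the elements of $\PP$ separately, we get $\E(Fw)\leq L/n^3+4P/N\leq1/(2n)$ from (\ref{size}). So $W(F)\geq1/(2n\delta)$ by Lemma~\ref{CS}.

We use H\aa stad's switching lemma in the following form \cite[Section 4.4]{OD}. Leave each variable free independently with probability $\alpha$, and give the others uniform random values. Then a CNF or DNF of width at most $k$ has a decision tree of depth less than $k$, except with probability at most $(5\alpha k)^k$.

Suppose that the circuit has $s<n^{\kappa\log n}$ wires and $\sigma\leq\kappa\log^2n$ symmetric gates. Replacing the outputs of the symmetric gates by constants in all possible ways gives $2^\sigma$ circuits without symmetric gates. Put $k=\lfloor\frac1{10}\log_2n\rfloor$ and $\alpha=n^{-1/(2\Delta)}$, and apply $\Delta$ successive random restrictions, one for each level. If $\kappa$ is small, then except with probability $2^\sigma s(5\alpha k)^k\leq n^{-4}$ every gate of each of these circuits acquires a decision tree of depth less than $k$. With probability at least $\frac12$ at least $\frac12\sqrt n$ variables remain free. So we can fix a set of at least $\frac12\sqrt n$ free variables for which the simplification fails for at most a proportion $n^{-3}$ of the assignments to the other variables. We divide this set evenly into $S_1,\ldots,S_k$. Then $t\geq n^{1/4}$.

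All players see the other variables, and they reject if the simplification fails. Otherwise they evaluate the symmetric gates in topological order. Given the values of the earlier ones, the number of true inputs of the next one is a sum of at most $s2^k$ conjunctions, each involving fewer than $k$ free variables. Each conjunction avoids some $S_i$, and we assign it to one such player $i$. The players announce their partial sums, which takes $\mathcal{O}(k(k+\log s))$ bits. The output gate is evaluated in the same way. The resulting protocol errs on at most $N/n^3$ inputs and has cost $\mathcal{O}(\log^5n)$. This contradicts the first paragraph of the proof.
\end{proof}

\end{document}
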